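\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hT}{\widehat T}
\newcommand{\hR}{\widehat R}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\sn}[1]{\|#1\|_S}
\DeclareMathOperator{\sgn}{sgn}

\title{A SHORT PROOF OF SPECTRAL ERROR BOUNDS FOR\\
RANK ESTIMATES OF LARGE CORRELATION MATRICES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mitra and Zhang bounded the spectral error of the Kendall and Spearman
estimates of a Gaussian copula correlation matrix, in expectation and, over
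collections of submatrices, in probability. We derive both theorems from one
exponential moment bound. The main tool is the Gaussian form of H\"older's
inequality, which we prove in a few lines and apply twice. Across variables, it
shows that sign vectors are sub-Gaussian with variance proxy equal to the
largest eigenvalue of the correlation matrix. Across observations, it lets us
treat Kendall's matrix as an average of $n-1$ independent terms. No Hoeffding
decomposition is needed. The argument also improves the explicit constants and
removes two terms from the large deviation bound.
\end{abstract}

\noindent\emph{MSC subject classifications:} Primary 62H12, 62G05; secondary 60E15.

\noindent\emph{Keywords and phrases:} Brascamp--Lieb inequality, correlation
matrix, Gaussian copula, Kendall's tau, Schur product, Spearman's rho, spectral
norm, U-statistics.

\section{Introduction}

Let $X_1,\dots,X_n$ be independent $N(0,\Sigma)$ vectors in $\R^d$, where
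$\Sigma$ is a correlation matrix. In the Gaussian copula model, each coordinate
passes through an unknown strictly increasing function before it is recorded.
The task is to recover $\Sigma$, and we measure the error in the spectral norm
$\sn\cdot$.

The benchmark is the unobservable matrix
$\widetilde\Sigma=n^{-1}\sum_iX_iX_i^T$. Throughout the paper, write
\[
\delta(x)=\sqrt{x/n}+x/n .
\]
Then $\sn{\widetilde\Sigma-\Sigma}\le C\sn\Sigma\,\delta(d+t)$ with probability
at least $1-e^{-t}$ \citep{DS01}. From the data one can compute the Kendall and
Spearman matrices $\hT$ and $\hR$, whose population values we call $T$ and $R$.
Entrywise sine transformations turn them into estimates $\hS^\tau$ and
$\hS^\rho$ of $\Sigma$.

\citet{MZ14} compared these estimates with the benchmark. With $\hS$ standing
for either one, their Theorem 1 gives
\begin{equation}\label{mz1}
\E\sn{\hS-\Sigma}+\E\sn{\hT-T}+\E\sn{\hR-R}\le C_0\sn\Sigma\,\delta(d),
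\end{equation}
along with four inequalities with explicit constants. Their Theorem 2 concerns
$m$ index sets $A$ of size at most $s$. It says that with probability at least
$1-e^{-t}$, for each of these sets, the three spectral errors on $A\times A$
add up to at most
\begin{multline}\label{mz2}
C\sn{\Sigma_{A\times A}}\,\delta(s+t+\log m)\\
+C\|\Sigma_{A\times A}\|_{(2,\infty)}\sn{\Sigma_{A\times A}}^{1/2}
\sqrt{\frac{t+\log m}{n}}+\frac{Cs(t+\log d)}{n},
\end{multline}
where $\|\cdot\|_{(2,\infty)}$ is the largest Euclidean norm of a row. Their
proof splits the error into four parts by Hoeffding and Taylor expansions. It
then uses estimates for bivariate normal integrals and their derivatives,
Gaussian concentration, and an exponential inequality for degenerate
U-statistics.

Other arguments that we know of give less in this model. The matrix Bernstein
bounds of \citet{HL17} and \citet{WZ16}, which hold for elliptical copulas,
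carry a factor $\sqrt{\log d}$. \citet{HL17} also showed that Kendall's matrix
can be analyzed like a sample covariance matrix if $\sgn(X_1-X_2)$ is
sub-Gaussian. \citet[Lemma 4.5]{BK18} proved that it is, with the condition
number of $\Sigma$ as variance proxy, and \citet{ZV26} extended their argument
to functions with bounded differences. The work of Barber and Kolar is the
closest to ours. It does not yield \eqref{mz1} or \eqref{mz2}, which involve no
smallest eigenvalue and which include Spearman's rho.

We follow the sub-Gaussian route of Han and Liu and of Barber and Kolar. Our
main observation is that the Gaussian H\"older inequality gives the variance
proxy $\sn\Sigma$ at once, and that the same inequality handles the dependence
between the terms of a U-statistic. Two algebraic facts do the rest.
Spearman's matrix is a linear combination of two matrices of Kendall's type,
and the sine transformations are Lipschitz in spectral norm on correlation
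matrices. We obtain both theorems in full, and only the first term of
\eqref{mz2} remains. The outside results we use are textbook ones: the sine
formulas \eqref{sine}, basic It\^o calculus, the Schur product theorem and
Hoeffding's lemma.

Section~\ref{sec:back} sets up the estimators. Section~\ref{sec:exp} proves the
bounds in expectation and Section~\ref{sec:dev} those in probability.
Section~\ref{sec:disc} notes two consequences. The lemmas are proved in
Appendix~\ref{app:lem}. Appendix~\ref{app:const} verifies two of the explicit
inequalities of Mitra and Zhang, and nothing else depends on it.

\section{Background \& Preliminary Results}\label{sec:back}

\subsection{Model and Notation}

Let $n\ge2$, and let $X\in\R^{n\times d}$ have rows $X_i^T$. We observe
$Y_{ij}=f_j(X_{ij})$ with each $f_j$ strictly increasing. The matrix $\Sigma$
may be singular. Almost surely no column of $X$ has ties. The ranks within
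columns are the same for $Y$ and $X$, so we work with $X$.

A correlation matrix is a positive semidefinite matrix with unit diagonal. We
write $\preceq$ for the semidefinite order, $\circ$ for the entrywise product,
$\|\cdot\|_F$ for the Frobenius norm and $|\cdot|$ for the Euclidean norm.
Scalar functions act entrywise on vectors and matrices.

\subsection{Rank Estimates of the Correlation Matrix}

Put $S_{ik}=\sgn(X_i-X_k)$. Kendall's matrix and the two population matrices are
\[
\hT=\binom n2^{-1}\sum_{i<k}S_{ik}S_{ik}^T,\qquad
T=\E S_{12}S_{12}^T,\qquad R=3\,\E S_{12}S_{13}^T .
\]
Spearman's matrix is the sample correlation matrix of the ranks $r_{ij}$. The
$j$th coordinate of $\sum_{k\ne i}S_{ik}$ is $2r_{ij}-n-1$, and
$\sum_i(2r_{ij}-n-1)^2=n(n^2-1)/3$. Hence
\begin{equation}\label{spear}
\hR=\frac{3}{n(n^2-1)}\sum_i\sum_{k\ne i}\sum_{l\ne i}S_{ik}S_{il}^T .
\end{equation}
All four are correlation matrices; $R$ is that of $\Phi(X_1)$, with $\Phi$ the
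standard normal distribution function. The classical formulas \citep{Kr58}
\begin{equation}\label{sine}
\Sigma=\sin(\pi T/2)=2\sin(\pi R/6)
\end{equation}
lead to the estimates $\hS^\tau=\sin(\pi\hT/2)$ and $\hS^\rho=2\sin(\pi\hR/6)$.

For a pair $I=\{i<k\}$ let $S_I=S_{ik}$. For a triple $I=\{i<k<l\}$ let
$S_I=S_{ik}+S_{kl}+S_{li}$. Three nonzero numbers with sum zero cannot all have
the same sign, so $S_I\in\{-1,1\}^d$ in both cases. Define
\[
U_q=\binom nq^{-1}\sum_{|I|=q}S_IS_I^T\quad(q=2,3),\qquad
D=\E S_{\{1,2,3\}}S_{\{1,2,3\}}^T .
\]
Thus $U_2=\hT$, while the entries of $U_3$ are the circular association
coefficients of \citet{FL82}. If $n=2$, we define $R$ and $D$ with an extra
copy $X_3$ and set $U_3=D$. The next identity is a matrix form of the one behind
the inequality of \citet{Da50}.

\begin{proposition}\label{prop:dan}
We have $2R=3T-D$ and $2(n+1)\hR=3nU_2-(n-2)U_3$. Consequently,
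\begin{equation}\label{dan}
\hR-R=\frac{3n(U_2-T)-(n-2)(U_3-D)+3(D-T)}{2(n+1)} .
\end{equation}
\end{proposition}

\begin{proof}
For a triple $I$, expanding $S_IS_I^T$ and using $S_{ki}=-S_{ik}$ gives
\[
\sum_{(i,k,l)}S_{ik}S_{il}^T=\sum_{J\subset I,\,|J|=2}S_JS_J^T-S_IS_I^T ,
\]
where $(i,k,l)$ runs over the six orderings of $I$. Taking expectations gives
$2R=3T-D$. Summing over $I$ shows that the terms with $k\ne l$ in
\eqref{spear} add up to $\binom n3(3U_2-U_3)$. Those with $k=l$ add up to
$n(n-1)U_2$.
\end{proof}

\section{Expected Spectral Error Bounds}\label{sec:exp}

By Proposition~\ref{prop:dan}, both rank matrices are controlled by
$U_q-\E U_q$. For a fixed unit vector $u$, the form $u^TU_qu$ is the average of
the squares $(u^TS_I)^2$. There are two kinds of dependence here: among the
coordinates of one $S_I$, and among the $S_I$ for overlapping $I$. In both
cases the dependent variables are functions of orthogonal projections of one
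Gaussian matrix, so one inequality deals with both. Passing from a fixed $u$ to
the spectral norm then costs
\[
L_d=\log(d\,2^d)
\]
in the exponent.

\begin{theorem}\label{th1}
For every $n\ge2$ and every $d\times d$ correlation matrix $\Sigma$,
\begin{align*}
\E\sn{\hT-T}&\le6\sn\Sigma\,\delta(L_d),&
\E\sn{\hS^\tau-\Sigma}&\le24\sn\Sigma\,\delta(L_d),\\
\E\sn{\hR-R}&\le9\sn\Sigma\,\delta(L_d),&
\E\sn{\hS^\rho-\Sigma}&\le11\sn\Sigma\,\delta(L_d).
\end{align*}
\end{theorem}

\begin{remark}
From $\log d\le d/5+\log5-1$ we get $L_d\le0.9(d+1)$. This gives \eqref{mz1},
and also
\[
3\,\delta(L_d)\le5\Big(\sqrt{(d+1)/(3n)}+(d+1)/n\Big).
\]
The explicit bounds of \citet[Theorem 1]{MZ14} for $\E\sn{\hT-T}$ and
$\E\sn{\hR-R}$ are $10\sn\Sigma$ and $15\sn\Sigma$ times the last bracket, plus
nonnegative terms. Theorem~\ref{th1} therefore implies both. Their other two
explicit inequalities compare the errors before and after the sine
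transformation, and are contained in Proposition~\ref{prop:const} of
Appendix~\ref{app:const}.
\end{remark}

The proof uses four lemmas. The first is known. It is the Gaussian version of
the geometric Brascamp--Lieb inequality \citep{BL76,Ba89,Ba98}; see
\citet[Theorem 1(i)]{CDP15}. We include a full proof, modeled on the martingale
proof of hypercontractivity by \citet{Ne76}. A related stochastic proof is in
\citet{Le14}.

\begin{lemma}\label{lem:holder}
Let $Z$ be a standard Gaussian vector in a Euclidean space. Let
$P_1,\dots,P_K$ be orthogonal projections with
$\sum_jP_j\preceq p\,\mathrm{Id}$, where $p>0$. If each $F_j$ is a bounded
measurable function of $P_jZ$, then
\[
\log\E\exp\Big(\frac1p\sum_jF_j\Big)\le\frac1p\sum_j\log\E e^{F_j}.
\]
\end{lemma}

Applying this to the columns of $X$, and then to its rows, gives the two parts
of the next lemma.

\begin{lemma}\label{lem:two}
Let $q\in\{2,3\}$, $n\ge q$ and $N=(n-1)/(q-1)$.

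{\rm(i)} For $|I|=q$ and $u\in\R^d$,
$\ \E\exp(u^TS_I)\le\exp(\sn\Sigma|u|^2/2)$. In particular
$0\preceq T,D\preceq\sn\Sigma\,\mathrm{Id}$, so that $\sn{D-T}\le\sn\Sigma$.

{\rm(ii)} Let $h$ be a bounded measurable function of $q$ vectors that depends
only on their differences, and let $h_I=h(X_i:i\in I)$. Then
\[
\log\E\exp\bigg(N\binom nq^{-1}\sum_{|I|=q}h_I\bigg)
\le N\log\E e^{h(X_1,\dots,X_q)} .
\]
\end{lemma}

The third lemma replaces the usual net by an average over directions, in the
spirit of \citet{Ol16}. A net would also work, with larger constants.

\begin{lemma}\label{lem:sphere}
Let $M$ be a symmetric $d\times d$ matrix with trace zero, and let $u$ be
uniform on the unit sphere. Then
$\exp(\tfrac34\sn M)\le d\,2^d\,\E_u\cosh(u^TMu)$.
\end{lemma}

The last lemma handles the sine. Schur products were used for this purpose by
\citet{WZ16} and \citet{DMR22}, who expand around the population value and then
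estimate the higher order terms. We expand around zero and use the fact that
the sample matrix is also a correlation matrix. No remainder arises.

\begin{lemma}\label{lem:sine}
Almost surely, $\sn{\hS^\tau-\Sigma}\le4\sn{\hT-T}$ and
$\sn{\hS^\rho-\Sigma}\le1.2\sn{\hR-R}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th1}]
Let $q$ and $N$ be as in Lemma~\ref{lem:two}. Put $\lambda=\sn\Sigma$ and
$M=(U_q-\E U_q)/\lambda$, which has zero diagonal. Fix a unit vector $u$ and let
$\xi=\xi_I=u^TS_I/\sqrt\lambda$. By Lemma~\ref{lem:two}(i),
$\E e^{a\xi}\le e^{a^2/2}$ for all real $a$. Taking $y=\sqrt{2k}\,\xi$ in
$y^{2k}\le2(2k/e)^{2k}\cosh y$ gives
\begin{equation}\label{mom}
\E\xi^{2k}\le2(2k/e)^k\le\tfrac94\,2^{k-2}k!\qquad(k\ge2).
\end{equation}
The second inequality holds at $k=2$, and $(k/e)^k/k!$ decreases in $k$. Since
$\log z\le z-1$, for $0<\eta<1/2$ we get
\[
\log\E e^{\pm\eta(\xi^2-\E\xi^2)}
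\le\sum_{k\ge2}\frac{\eta^k\E\xi^{2k}}{k!}\le\frac{9\eta^2}{4(1-2\eta)} .
\]
Now $u^TMu$ is the average of $\xi_I^2-\E\xi_I^2$ over $I$. So
Lemma~\ref{lem:two}(ii) bounds $\log\E\cosh(N\eta\,u^TMu)$ by $N$ times the
right side. Averaging over $u$ with Lemma~\ref{lem:sphere} yields the basic
estimate
\begin{equation}\label{basic}
\log\E\exp\big(\tfrac34N\eta\sn M\big)\le L_d+\frac{9N\eta^2}{4(1-2\eta)} .
\end{equation}

Let $t\ge0$ and $x=L_d+t$, and choose $1/\eta=2+\frac32\sqrt{N/x}$. By Markov's
inequality, with probability at least $1-e^{-t}$,
\begin{equation}\label{Uq}
\sn{U_q-\E U_q}
\le\frac{4\lambda}3\Big(\frac x{N\eta}+\frac{9\eta}{4(1-2\eta)}\Big)
=\lambda\Big(4\sqrt{\frac xN}+\frac{8x}{3N}\Big).
\end{equation}
By Jensen's inequality, \eqref{Uq} with $x=L_d$ also holds in expectation.

It remains to collect constants. For $q=2$ we have $N\ge n/2$, so \eqref{Uq}
gives
\begin{equation}\label{Tb}
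\sn{\hT-T}\le6\lambda\,\delta(x).
\end{equation}
Inserting \eqref{Uq} for $q=2,3$ and $\sn{D-T}\le\lambda$ into \eqref{dan} gives
\begin{equation}\label{Rb}
\sn{\hR-R}\le\lambda\bigg(\frac{(6+2\sqrt2)\,n\sqrt x}{(n+1)\sqrt{n-1}}
+\frac{4(5n-4)x}{3(n^2-1)}+\frac3{2(n+1)}\bigg)\le9\lambda\,\delta(x).
\end{equation}
Indeed, the three terms are at most $9\sqrt{x/n}$, $20x/(3n)$ and $7x/(3n)$,
because $n^3\le(n+1)^2(n-1)$, $n(5n-4)\le5(n^2-1)$ and $x\ge\log2$. The same
steps give \eqref{Tb} and \eqref{Rb} in expectation with $x=L_d$.
Lemma~\ref{lem:sine} supplies the other two bounds.
\end{proof}

\section{Large Deviation Bounds}\label{sec:dev}

The proof just given already contains the tail estimate. A union bound extends
it to submatrices.

\begin{theorem}\label{th2}
Let $\mathscr A$ be a family of $m$ subsets of $\{1,\dots,d\}$, each of size at
most $s$, and let $t>0$. With probability at least $1-e^{-t}$, for all
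$A\in\mathscr A$ and both $\hS\in\{\hS^\tau,\hS^\rho\}$,
\begin{multline}\label{dev}
\sn{(\hS-\Sigma)_{A\times A}}+\sn{(\hT-T)_{A\times A}}+\sn{(\hR-R)_{A\times A}}\\
\le39\sn{\Sigma_{A\times A}}\,\delta(2s+t+\log m).
\end{multline}
\end{theorem}

There are at most $(ed/s)^s$ sets of size at most $s$, which gives the
following.

\begin{corollary}\label{cor}
Let $1\le s\le d$. With probability at least $1-e^{-t}$, for all $A$ with
$|A|\le s$, the left side of \eqref{dev} is at most
$39\sn{\Sigma_{A\times A}}\,\delta\big(t+3s\log(ed/s)\big)$.
\end{corollary}

\begin{remark}
The right side of \eqref{dev} is at most the first term of \eqref{mz2} with
$C=78$. So Theorem~\ref{th2} implies Theorem 2 of \citet{MZ14}. Their version
of Corollary~\ref{cor} needs a condition on $(n,d,s,t)$ to absorb the last term
of \eqref{mz2}. No such condition is needed here.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th2}]
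The variables indexed by a nonempty $A$ form a Gaussian copula model with
correlation matrix $\Sigma_{A\times A}$. Its rank matrices are the $A\times A$
blocks of the full ones. Apply \eqref{Uq} in each such model, for $q=2,3$, with
$x=2s+t+\log m$. Since $2s\le2^s$, we have $x\ge L_{|A|}+t+\log(2m)$. Each of
these at most $2m$ inequalities therefore fails with probability at most
$e^{-t}/(2m)$. When all of them hold, \eqref{Tb}, \eqref{Rb} and
Lemma~\ref{lem:sine} give \eqref{dev} with the constant $24+6+9$.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Tapered Estimates}

For the taper of \citet{CZZ10} with bandwidth $k\le d$, the random part of the
error is at most a constant times the largest spectral error on a block of $k$
consecutive indices. There are at most $d$ such blocks. Integrating
\eqref{dev} in $t$ bounds the mean square of this maximum by
$C\sn\Sigma^2(k+\log d)/n$ whenever $k+\log d\le n$. In this range the term
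$k^2(\log d)^2/n^2$ in Theorem 3 of \citet{MZ14} can thus be deleted.

\subsection{Elliptical Copulas}

In an elliptical copula model with continuous margins, the sign vector of a
difference of two observations has the same law as in the Gaussian model with
the same $\Sigma$; see \citet{BK18}. Lemma~\ref{lem:two}(i) with $q=2$ therefore
holds there too. The series for the arcsine and the Schur product theorem give
$T\succeq(2/\pi)\Sigma$, so the variance proxy is at most $(\pi/2)\sn T$.
\citet{HL17} showed that a bound of this form implies their sign sub-Gaussian
condition, which thus holds throughout that family. Lemma~\ref{lem:two}(ii) and
our treatment of Spearman's rho do use normality.

\appendix
\section{Proofs of the Auxiliary Lemmas}\label{app:lem}

\begin{proof}[Proof of Lemma~\ref{lem:holder}]
Write $Z=B_1$ for a standard Brownian motion $B$. Then $P_jB$ is a Brownian
motion in the range of $P_j$. The martingale
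$M_j(t)=\E[e^{F_j}\mid P_jB_s,\,s\le t]$ lies between two positive constants.
By It\^o's representation theorem, a square integrable martingale in the
filtration of a Brownian motion is a constant plus a stochastic integral
against it. Hence $dM_j=M_j\langle b_j,dB\rangle$ for a square integrable
predictable process $b_j$ with $P_jb_j=b_j$. It\^o's formula for $\log M_j$
gives
\[
F_j-\log\E e^{F_j}=\int_0^1\langle b_j,dB\rangle-\frac12\int_0^1|b_j|^2dt .
\]
Put $b=p^{-1}\sum_jb_j$. By the Cauchy--Schwarz inequality and
$\sum_j|P_jb|^2\le p|b|^2$,
\[
|b|^2=\frac1p\sum_j\langle b_j,P_jb\rangle
\le\Big(\frac1p\sum_j|b_j|^2\Big)^{1/2}|b| .
\]
Thus $|b|^2\le p^{-1}\sum_j|b_j|^2$, and
\[
\frac1p\sum_j\big(F_j-\log\E e^{F_j}\big)
\le\int_0^1\langle b,dB\rangle-\frac12\int_0^1|b|^2dt .
\]
The exponential of the right side is the terminal value of a positive local
martingale started at $1$. Its mean is therefore at most $1$.
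\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Write $X=Z\Sigma^{1/2}$ with $Z$ standard Gaussian in $\R^{n\times d}$, where
$\Sigma^{1/2}$ is the matrix square root.

(i) The columns $\sigma_j$ of $\Sigma^{1/2}$ are unit vectors, so the maps
$P_jZ=Z\sigma_j\sigma_j^T$ are orthogonal projections. Their sum
$Z\mapsto Z\Sigma$ has norm $p=\sn\Sigma$. The coordinate $S_{I,j}$ is a
function of the $j$th column $Z\sigma_j$ of $X$, hence of $P_jZ$. It is odd in
$X$, so it is uniform on $\{-1,1\}$. Lemma~\ref{lem:holder} with
$F_j=pu_jS_{I,j}$ gives
\[
\log\E e^{u^TS_I}\le\frac1p\sum_j\log\cosh(pu_j)\le\frac{p|u|^2}2 .
\]
Comparing second order terms at $u=0$ gives $\E S_IS_I^T\preceq p\,\mathrm{Id}$.

(ii) Let $Q_I$ be the orthogonal projection of $\R^n$ onto the vectors that are
supported in $I$ and sum to zero. The matrix $Q_IX=Q_IZ\Sigma^{1/2}$ determines
the differences of the rows indexed by $I$, so $h_I$ is a function of $Q_IZ$.
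The average of the $Q_I$ commutes with permutations, annihilates constant
vectors and has trace $q-1$. It therefore equals $1/N$ times the projection
onto the vectors with sum zero. Apply Lemma~\ref{lem:holder} to the projections
$Z\mapsto Q_IZ$, with $p=\binom nq/N$ and $F_I=h_I$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sphere}]
If $d=1$ then $M=0$, so let $d\ge2$. Take a unit eigenvector $v$ whose
eigenvalue $\mu$ satisfies $|\mu|=\sn M$. Let $w$ be uniform in the ball of
radius $1/2$ in $v^\perp$, and put $z=w+\sqrt{1-|w|^2}\,v$. On $v^\perp$, the
covariance of $w$ is $\mathrm{Id}/\{4(d+1)\}$ and the trace of $M$ is $-\mu$.
Hence
\[
\E z^TMz=\mu\Big(1-\frac{d-1}{4(d+1)}\Big)-\frac\mu{4(d+1)}
=\mu\Big(1-\frac d{4(d+1)}\Big).
\]
Jensen's inequality gives $\E\cosh(z^TMz)\ge\frac12e^{3|\mu|/4}$.

Let $\omega_k$ be the volume of the unit ball in $\R^k$. The maps
$w\mapsto\pm z$ send a ball of volume $2^{1-d}\omega_{d-1}$ onto two disjoint
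caps, and they do not decrease area. The sphere has area $d\omega_d$, and
$\omega_d\le2\omega_{d-1}$ because the unit ball lies in a cylinder of height
$2$. So $\E_u\cosh(u^TMu)\ge d^{-1}2^{1-d}\,\E\cosh(z^TMz)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sine}]
The Schur product theorem says that entrywise products of positive semidefinite
matrices are positive semidefinite. If $K$ is a correlation matrix and $W$ is
symmetric, it gives $K\circ(\sn W\mathrm{Id}\pm W)\succeq0$, that is,
$\sn{K\circ W}\le\sn W$. For correlation matrices $G$ and $H$,
\[
G^{\circ k}-H^{\circ k}
=\sum_{i=0}^{k-1}\big(G^{\circ i}\circ H^{\circ(k-1-i)}\big)\circ(G-H),
\]
and each $G^{\circ i}\circ H^{\circ(k-1-i)}$ is a correlation matrix. Thus
$\sn{G^{\circ k}-H^{\circ k}}\le k\sn{G-H}$. Summing the sine series gives
\[
\sn{\sin(aG)-\sin(aH)}\le a\cosh(a)\,\sn{G-H}\qquad(a>0).
\]
Now use \eqref{sine}, $\frac\pi2\cosh\frac\pi2<4$ and
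$\frac\pi3\cosh\frac\pi6<1.2$.
\end{proof}

\section{The Two Remaining Explicit Inequalities}\label{app:const}

Theorem 1 of \citet{MZ14} lists the next two inequalities in a slightly weaker
form. There $n$ is replaced by $2\lfloor n/2\rfloor$ in the first and by
$3\lfloor n/3\rfloor$ in the second, and the second has a further nonnegative
term.

\begin{proposition}\label{prop:const}
For $n\ge2$ and $n\ge3$ respectively,
\begin{align*}
\E\sn{\hS^\tau-\Sigma}&\le\frac\pi2\E\sn{\hT-T}
+\frac\pi2\sqrt{\frac{\|\Sigma\|_F^2-d}n}+\frac{\pi^2\sqrt3\,d}{8n},\\
\E\sn{\hS^\rho-\Sigma}&\le\frac\pi3\E\sn{\hR-R}
+\frac\pi9\sqrt{\frac{\|\Sigma\|_F^2-d}n}+\frac{\pi^2\sqrt3\,d}{36n}.
\end{align*}
\end{proposition}

\begin{proof}
Let $\alpha=\pi/2$ for Kendall's tau and $\alpha=\pi/6$ for Spearman's rho. Put
$a=\alpha/\sin\alpha$, which is $\pi/2$ or $\pi/3$. Fix $j\ne k$. Let $\Delta$ be
the $(j,k)$ entry of $\hT-T$ or $\hR-R$, and let $\varepsilon$ be that of
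$\hS-\Sigma$. Write $\|\cdot\|_p$ for the $L^p$ norm of a random variable. The
diagonal errors vanish and $\sn\cdot\le\|\cdot\|_F$. So it suffices to find
$c\in[0,a]$, the same for all entries, such that $\|\varepsilon-c\Delta\|_2$ is
at most
\begin{equation}\label{goal}
\frac{\pi|\Sigma_{jk}|}{2\sqrt n}+\frac{2.13}n\quad\text{(Kendall)},\qquad
\frac{\pi|\Sigma_{jk}|}{9\sqrt n}+\frac{0.47}n\quad\text{(Spearman)}.
\end{equation}

\emph{Moments of $\Delta$.} Kendall's kernel takes the values $\pm1$. Let
$s_1,s_2,s_3$ be its values on the three pairs in a triple $I$. Then
$S_{I,j}S_{I,k}=s_1s_2s_3$. By Proposition~\ref{prop:dan}, $\hR_{jk}$ is the
average over triples of
\[
\frac{n(s_1+s_2+s_3)-(n-2)s_1s_2s_3}{2(n+1)}\in\Big\{\pm1,\ \pm\frac{n-1}{n+1}\Big\}.
\]
Hoeffding's lemma says that $\E e^{\theta(h-\E h)}\le e^{\theta^2/2}$ when
$|h|\le1$. By Lemma~\ref{lem:two}(ii), $\xi=\sqrt N(\Delta-\E\Delta)$ therefore
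satisfies $\E e^{\theta\xi}\le e^{\theta^2/2}$, with $N=n-1$ for Kendall and
$N=(n-1)/2$ for Spearman. So $\|\xi\|_2\le1$, and $\|\xi\|_6\le1.67$ by the first
inequality in \eqref{mom}.

For Kendall, $\E\Delta=0$. For Spearman,
$|\E\Delta|=3|T_{jk}-R_{jk}|/(n+1)\le1.1/(n+1)$, since \eqref{sine} places both
$T_{jk}$ and $R_{jk}$ between $2\Sigma_{jk}/\pi$ and $\Sigma_{jk}$. In Spearman's
case we thus have $\|\Delta\|_2\le2/\sqrt n$ for $n\ge3$, and
$\|\Delta\|_6\le2.92/\sqrt n$ for $n\ge7$.

\emph{The case $n\le6$.} Write $\Sigma_{jk}=\sin x/\sin\alpha$ and
$\hS_{jk}=\sin(x+y)/\sin\alpha$, where $y=\alpha\Delta$ and
$|x|,|x+y|\le\alpha$. With $c=a(1+\cos\alpha)/2$, the mean value theorem gives
$|\varepsilon-c\Delta|\le\frac12\alpha\tan(\alpha/2)|\Delta|$. The $L^2$ norm of
this is at most $\pi/(4\sqrt{n-1})\le2.11/n$ for Kendall, and at most
$0.141/\sqrt n\le0.35/n$ for Spearman.

\emph{The case $n\ge7$.} Take $c=a$. With the same $x$ and $y$,
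\[
|\sin(x+y)-\sin x-\sin y|=4\big|\sin\tfrac x2\sin\tfrac y2\sin\tfrac{x+y}2\big|
\le\tan(\alpha/2)\,|y\sin x| .
\]
Together with $|\sin y-y|\le|y|^3/6$, this gives
\[
\|\varepsilon-a\Delta\|_2\le\alpha\tan(\alpha/2)\,|\Sigma_{jk}|\,\|\Delta\|_2
+\frac{\alpha^3}{6\sin\alpha}\|\Delta\|_6^3 .
\]
For Kendall, use $(n-1)^{-1/2}\le n^{-1/2}+\frac12(n-1)^{-3/2}$ to bound the
right side by $\pi|\Sigma_{jk}|/(2\sqrt n)+3.8(n-1)^{-3/2}$. For Spearman it is
at most $0.29|\Sigma_{jk}|/\sqrt n+1.2\,n^{-3/2}$. Both are within \eqref{goal}
when $n\ge7$.
\end{proof}

\end{document}
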